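\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{conjecture}[dfn]{Conjecture}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\def\pcf{\chi_{\rm pcf}}

\begin{document}
\title{Proper conflict-free 6-coloring of planar graphs, Tutte cycles, and lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak conjectured that every planar graph has a proper 6-coloring in which each non-isolated vertex sees some color exactly once.
We prove that every planar graph has a proper 6-coloring in which this can fail only at two kinds of vertices: those lying in two edge-disjoint triangles, and those of degree two lying on a cycle of length at most six.
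In particular, the conjecture holds for planar graphs of minimum degree at least three whose triangles are pairwise disjoint, and hence for all 3-connected triangle-free planar graphs.
We do not settle the full conjecture.
The proof uses Tutte cycles in the dual and avoids the Four Color Theorem.
We also show that Liu's bound $2d+1$ on the conflict-free choice number of $d$-degenerate minor-closed families is attained for every $d$, and we answer his two questions about subdivisions.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs.
Given a vertex-coloring of a graph $G$, we say that a vertex $v$ is {\it satisfied} if some color is used on exactly one neighbor of $v$.

\begin{dfn}
{\rm A proper coloring of $G$ is {\it conflict-free} if all non-isolated vertices are satisfied.
The least number of colors in such a coloring is denoted by $\pcf(G)$.
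We call $G$ {\it conflict-free $k$-choosable} if such a coloring can be chosen from any lists of size $k$.}
\end{dfn}

This notion was introduced for planar graphs by Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{flrs}.
They showed that eight colors always suffice and that six can be necessary.

\begin{conjecture}[\cite{flrs}] \label{conj}
Every planar graph $G$ has $\pcf(G)\leq 6$.
\end{conjecture}

The best general bound is seven, due to Jim\'enez, Lintzmayer and Sambinelli \cite{jls}.
They spend three colors on an independent set and obtain the other four from the Four Color Theorem.
Other work has concentrated on graphs without short cycles.
For example, Caro, Petru\v{s}evski and \v{S}krekovski \cite{cps} proved the conjecture for girth at least seven, and Cho, Choi, Kwon and Park \cite{cckp} proved the bound seven for girth at least five.

For lists, Liu \cite{l} proved that the members of a $d$-degenerate minor-closed family are conflict-free $(2d+1)$-choosable.
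He also asked to what extent 1-subdivisions are responsible for a large conflict-free choice number.
(The {\it 1-subdivision} of a graph arises by replacing each edge with a path of length two.)

\subsection{Our results}

A {\it bowtie} consists of two triangles with exactly one common vertex, its {\it center}.
Bowties in a graph need not be induced.
Our main theorem applies to all planar graphs and confines the vertices that may be left unsatisfied.

\begin{theorem} \label{thm:main}
Every planar graph has a proper $6$-coloring in which every non-isolated vertex that is not satisfied either
\begin{enumerate}
\item is the center of a bowtie, or
\item has degree two and lies on a cycle of length at most six.
\end{enumerate}
\end{theorem}

This falls short of Conjecture \ref{conj}.
It does prove the conjecture whenever the two kinds of vertices are absent.
That covers girth at least seven, and it also covers graphs that are full of 4-cycles.

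\begin{corollary}
If $G$ is a planar graph with no bowtie and no vertex of degree two, then $\pcf(G)\leq 6$.
In particular, this holds for every triangle-free planar graph of minimum degree at least three.
\end{corollary}

We split the six colors as $3+3$.
The starting points are that forests have proper conflict-free 3-colorings \cite{cps}, and that the vertices of a planar graph can be divided into two parts that induce no cycles other than triangles.
The latter is a theorem of Thomassen \cite{t}, found again by Knauer, Rambaud and Ueckerdt \cite{kru}, and we follow that work in using Tutte subgraphs of the dual.
Such a partition does nothing for a vertex with no neighbor in its own part.
Our main technical result controls these vertices, while allowing the parts to be chordal.

Call a vertex {\it special} in a graph if it has degree at most two, or has degree three and lies in a triangle, or is the center of a bowtie.

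\begin{theorem} \label{thm:partition}
The vertex-set of every planar graph $G$ can be partitioned into two (possibly empty) parts such that each part induces a $K_4$-free chordal graph, and every vertex with no neighbor in its own part is special in $G$.
\end{theorem}

Our other results concern lists.
The graphs of treewidth at most $d$ form a $d$-degenerate minor-closed family, so the next theorem shows that Liu's bound is optimal for every $d$.

\begin{theorem} \label{thm:list}
For every positive integer $d$, some bipartite graph of treewidth at most $d$ is not conflict-free $2d$-choosable.
\end{theorem}

Finally, we address \cite[Questions 6.3 and 6.4]{l}.
The answers are short deductions from theorems of Alon, Dvo\v{r}\'ak and Liu.

\begin{theorem} \label{thm:sub}
For every positive integer $k$, there is an integer $c$ such that the following hold.
\begin{enumerate}
\item If $\pcf(G)>c$, then $G$ contains the $1$-subdivision of a graph of chromatic number at least $k$.
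\item If $G$ is not conflict-free $c$-choosable, then either $G$ has choice number at least $k$, or $G$ contains an induced $1$-subdivision of a graph of choice number at least $k$.
\end{enumerate}
For $k\geq 4$, Statement 1 is false for every $c$ if $\pcf$ is replaced by the conflict-free choice number.
\end{theorem}

Section \ref{sec:bond} translates a theorem on Tutte cycles into the form that we need.
Theorem \ref{thm:partition} is proved in Section \ref{sec:partition}, and Theorem \ref{thm:main} in Section \ref{sec:color}.
Section \ref{sec:list}, which is independent of these, proves Theorems \ref{thm:list} and \ref{thm:sub}.
Section \ref{sec:remarks} discusses what remains of Conjecture \ref{conj}.

\section{Tutte cycles and bonds} \label{sec:bond}

Let $C$ be a subgraph of a multigraph $H$.
A {\it $C$-bridge} is either an edge outside $C$ with both ends in $C$, or a component of $H-V(C)$ together with its edges to $C$.
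Its {\it attachments} are its vertices in $C$.
We use the Three Edge Lemma of Thomas and Yu \cite{ty} and Sanders \cite{s}.

\begin{theorem}[\cite{s,ty}] \label{thm:three}
Let $F$ be a facial cycle of a $2$-connected plane graph $H$.
Any set of at most three edges of $F$ is contained in a cycle $C$ of $H$ such that every $C$-bridge has at most three attachments, and every $C$-bridge containing an edge of $F$ has at most two.
\end{theorem}

We call a loopless multigraph {\it $2$-connected} if it is connected and has at least two edges and no cut-vertex.
Theorem \ref{thm:three} extends to such multigraphs by subdividing every edge.

Throughout the paper, a block has at least one edge.
A {\it corner} of a subgraph $Y$ of $J$ is a vertex of $Y$ that is incident with an edge in $E(J)-E(Y)$.
A {\it split} of $J$ is a partition $(A,B)$ of $V(J)$ into two nonempty sets such that $J[A]$ and $J[B]$ are connected.

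\begin{lemma} \label{lemma:one}
Let $(A,B)$ be a split of a $2$-connected multigraph $J$, and let $Y$ be a block of $J[A]$ or $J[B]$.
Then $J$ has exactly one $Y$-bridge, and $Y$ has at least two corners.
\end{lemma}

\begin{pf}
Say that $Y$ is a block of $J[A]$.
Each $Y$-bridge has at least two attachments, because $J$ is 2-connected.
By the maximality of $Y$, each $Y$-bridge therefore meets $B$.
Since $J[B]$ is nonempty, connected and disjoint from $Y$, there is exactly one $Y$-bridge.
Its attachments are the corners of $Y$.
\end{pf}

\begin{lemma} \label{lemma:bond}
Let $r$ be a vertex of a $2$-connected plane multigraph $J$.
Let $M$ be a nonempty set of at most three edges incident with $r$.
Then $J$ has a split $(A,B)$ with $r\in A$ such that the following hold.
\begin{enumerate}
\item Every edge in $M$ joins $r$ to $B$.
\item Every block of $J[A]$ or $J[B]$ has at most three corners.
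\item Every block of $J[A]$ containing $r$ has exactly one corner other than $r$, and its edges at $r$ are consecutive in the cyclic order around $r$.
\end{enumerate}
\end{lemma}

\begin{pf}
The dual of $J$ is 2-connected, and the duals of the edges at $r$ form a facial cycle $F$.
Apply Theorem \ref{thm:three} to obtain a cycle $C$ through the duals of the edges in $M$.
Cycles of the dual are bonds of $J$.
So there is a split $(A,B)$ with $r\in A$ such that $E(C)$ is dual to the set of edges between $A$ and $B$.
This gives Statement 1.

Let $Y$ be a block of $J[A]$ or $J[B]$.
If $r\in V(Y)$, then $r$ is a corner by Statement 1.
If $Y$ is a single edge, then we are done by Lemma \ref{lemma:one}, so assume that $Y$ is 2-connected.
The unique $Y$-bridge is drawn in one face $\Omega$ of $Y$, bounded by a cycle $Z$.
All other faces of $Y$ are faces of $J$.
As $Z$ passes through $r$ at most once, the edges of $Y$ at $r$ are consecutive.

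The faces of $Y$ other than $\Omega$ induce a connected subgraph of the dual that is disjoint from $C$.
Consider a face $f\subseteq\Omega$ of $J$ incident with an edge of $Z$.
Its boundary is a cycle that shares an edge with $Y$ but is not contained in $Y$.
Since $Y$ is a block of its part, this cycle meets both $A$ and $B$, and so $f\in V(C)$.
Hence the duals of the edges of $Y$ form a $C$-bridge whose attachments are precisely these faces $f$.

Suppose that $Y$ has $k$ corners.
They divide $Z$ into $k$ paths, and each path lies on the boundary of one such face.
These $k$ faces are distinct.
Otherwise, an arc within one face, joining interior points of two of the paths, would cut the disc $\Omega$ into two regions with a corner on each side, and the unique $Y$-bridge could not reach both corners.
So our $C$-bridge has $k$ attachments, and $k\leq 3$.
If $r\in V(Y)$, then this $C$-bridge contains an edge of $F$, so $k=2$.
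\end{pf}

\section{Chordal partitions} \label{sec:partition}

We will apply Lemma \ref{lemma:bond} and then repartition each of the resulting blocks.
To keep vertices from becoming isolated in their parts, we require that the corners of a block remain connected to each other.

\begin{lemma} \label{lemma:rooted}
Let $K$ be a plane graph that is $2$-connected or isomorphic to $K_2$.
Let $X$ be a set of two or three vertices incident with a common face.
Then there is a partition $(P,P')$ of $V(K)$, with $P'$ possibly empty, such that
\begin{itemize}
\item[(i)] $K[P]$ and $K[P']$ are $K_4$-free chordal graphs,
\item[(ii)] $X$ is contained in one component of $K[P]$, and
\item[(iii)] every vertex with no neighbor in its own part is special in $K$.
\end{itemize}
\end{lemma}

\begin{pf}
We use induction on $|V(K)|$.
If $|V(K)|\leq 3$, take $P=V(K)$.
So assume that $|V(K)|\geq 4$ and that $X$ lies on the outer cycle $O$ of $K$.
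By enlarging $X$, we may assume that $X=\{x_1,x_2,x_3\}$.

Let $(A,B)$ be a split of $K$ with $X\subseteq A$.
The {\it terminals} of a block $Y$ of $K[A]$ or $K[B]$ are the corners of $Y$ in $K$ and the vertices in $X\cap V(Y)$.
We call the split {\it good} if
\begin{itemize}
\item[(a)] every block of $K[A]$ or $K[B]$ has at most three terminals, and
\item[(b)] either $|B|\geq 2$, or the vertex in $B$ is special in $K$.
\end{itemize}

\noindent{\bf A good split suffices.}
Let $(A,B)$ be good, and let $Y$ be a block of $K[A]$ or $K[B]$.
By Lemma \ref{lemma:one}, $Y$ has two or three terminals.
They are incident with a common face of $Y$.
Indeed, if $X\subseteq V(Y)$, then the terminals are the vertices of $X$.
Otherwise the face of $Y$ containing the unique $Y$-bridge contains a vertex of $X$.
It then contains the outer face of $K$, so it is incident with all terminals.

Apply the induction hypothesis to each such $Y$ and its terminals to obtain $(P_Y,P'_Y)$.
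Move the vertices of every $P'_Y$ to the opposite side of the split.
Let $(P,P')$ be the result, where $X\subseteq P$.
No moved vertex is a terminal, so all of its neighbors lie in its own block.

It follows that $K[P]$ is the disjoint union of the graphs $Y[P'_Y]$, for the blocks $Y$ of $K[B]$, and one further graph.
This further graph is the union of the graphs $Y[P_Y]$ over the blocks $Y$ of $K[A]$, and each of its cycles lies in a single $Y[P_Y]$.
So $K[P]$ is $K_4$-free and chordal.
The same argument applies to $K[P']$, which has an extra isolated vertex if $|B|=1$.
This proves (i).

A path of $K[A]$ between two vertices of $X$ is a concatenation of paths, each joining two terminals of a block $Y$ within $Y$.
Each of these can be replaced by a path in $Y[P_Y]$, which proves (ii).

Every terminal of $Y$ has a neighbor in $P_Y$, since it is connected in $Y[P_Y]$ to another terminal.
A non-terminal vertex of $Y$ with no neighbor in its own part is special in $Y$.
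It has the same neighbors in $K$, so it is special in $K$.
A vertex in no block is the only vertex of $B$, and it is special by (b).
This proves (iii).

\medskip
\noindent{\bf Constructing splits.}
Let $R$ be a connected subgraph of $O$ containing $X$, and let $D$ be a component of $K-V(R)$.
Call the edges between $R$ and $D$ {\it spokes}.
Let $J$ be the plane multigraph obtained from the union of $R$, $D$ and the spokes by contracting $R$ to a vertex $r$ and deleting loops.
Then $J$ is 2-connected: there are at least two spokes, $J-r=D$ is connected, and any other cut-vertex of $J$ would be a cut-vertex of $K$.

Given a nonempty set $M$ of at most three spokes, let $(A_0,B)$ be the split of $J$ from Lemma \ref{lemma:bond}, and put $A=V(K)-B$.
Since $K-V(D)$ is connected, $(A,B)$ is a split of $K$ with $X\subseteq A$.
We say that it is {\it produced by $M$}.
Note that $B$ contains the end in $D$ of every spoke in $M$.

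The blocks of $K[B]$ have at most three terminals by Lemma \ref{lemma:bond}.
The same holds for the blocks of $J[A_0]$ that avoid $r$, which are also blocks of $K[A]$.
The edges of a block of $J[A_0]$ that contains $r$ form a subgraph of $K$, which we call a {\it lobe}.
The vertices of the lobe in $R$ are its {\it feet}, and the corner of the block other than $r$ is its {\it tip}.
The spokes in a lobe are consecutive around $r$, and none of them is in $M$.
A lobe with only one foot is a block of $K[A]$ with two terminals.
So (a) only has to be checked for the blocks that contain an edge of $K-V(D)$ or of a lobe with several feet.

\medskip
\noindent{\bf Case 1: $V(O)=X$.}
Let $R=O$, and let $D$ be any component of $K-X$.
The spokes at each $x_i$ form an interval in the cyclic order around $r$, and at least two of the three intervals are nonempty.
Suppose that $M$ contains the first spoke of every nonempty interval, or that it contains the last spoke of every nonempty interval.
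Then every lobe has one foot.
The only other block to check is $K-V(D)$, whose set of terminals is $X$.
So (a) holds.

If $D$ has one vertex, then this vertex has degree two or is adjacent to exactly the three vertices of the triangle $O$, and (b) holds.
Otherwise at least two vertices of $D$ are incident with spokes, since $K$ is 2-connected.
It suffices to choose $M$ as above so that its spokes do not all have the same end in $D$.

If one interval is empty, then the third member of $M$ can be chosen freely, and this is possible.
So assume that all three are nonempty, that the three first spokes end at $b$, and that the three last spokes end at $b'$.
If $b\neq b'$, then adding a vertex adjacent to $X$ in the outer face gives a plane graph containing $K_{3,3}$.
If $b=b'$, then every interval is a single spoke, as $K$ is simple, and $b$ is the only vertex of $D$ incident with spokes.
Both are impossible.
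Hence a good split exists.

\medskip
\noindent{\bf Case 2: $V(O)\neq X$.}
The set $X$ divides $O$ into three paths.
Let $Q$ be a longest one, and label $X$ so that $Q$ has ends $x_1$ and $x_3$.
Let $R$ be the other path in $O$ from $x_1$ to $x_3$, and order its vertices so that $x_1<x_2<x_3$.
Let $D$ be the component of $K-V(R)$ containing the internal vertices of $Q$.

List the spokes $g_1,\dots,g_m$ in their order around $r$, so that $g_1$ and $g_m$ are the edges of $Q$ at $x_1$ and $x_3$, respectively.
If $a_i$ is the end of $g_i$ in $R$, then
$$x_1=a_1\leq a_2\leq\dots\leq a_m=x_3.$$
Let $s$ be the largest index with $a_s<x_2$, and let $t$ be the smallest index with $a_t>x_2$.
We claim that
\begin{equation} \label{eq}
\text{(a) holds whenever $M$ contains $g_1$, $g_m$, and at least one of $g_s$ and $g_t$.}
\end{equation}

Call the $R$-bridges of $K$ that do not contain $D$ {\it pockets}.
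The {\it span} of a pocket or lobe is the shortest subpath of $R$ containing all its vertices in $R$.
Since $D$ is connected and $K$ is plane, the span of each pocket is contained in $R[a_\ell,a_{\ell+1}]$ for some $\ell$.
Since $g_1\in M$, the spokes of a lobe are $g_i,g_{i+1},\dots,g_j$ for some $i\leq j$, and its span is $R[a_i,a_j]$.
In particular, distinct lobes have edge-disjoint spans.

The union of a pocket with its span is 2-connected, and so is the union of a lobe having several feet with its span.
Cut $R$ into subpaths at all vertices that are internal to no span.
Each block still to be checked consists of one such subpath together with the pockets and lobes whose spans have an edge in it.

Each $a_\ell$ is one of the cutting points unless it is internal to the span of a lobe.
So there are two kinds of subpaths.
\begin{itemize}
\item The subpath lies in some $R[a_\ell,a_{\ell+1}]$ and shares no edge with the span of a lobe.
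Then no spoke is incident with its internal vertices.
The terminals of its block are among its two ends and $x_2$.
\item The subpath is the span $R[a_i,a_j]$ of a lobe with spokes $g_i,\dots,g_j$.
Every spoke at an internal vertex of the span belongs to this lobe.
Moreover, $x_2$ is not internal to the span, for otherwise $i\leq s<t\leq j$ and the lobe contains a spoke in $M$.
So the terminals of the block are among $a_i$, $a_j$ and the tip.
\end{itemize}
This proves (\ref{eq}).

It remains to arrange (b).
If $Q$ has at least two internal vertices, then $g_1$ and $g_m$ have different ends in $D$, so $\{g_1,g_m,g_s\}$ produces a good split.
Hence we may assume that $Q$ has a unique internal vertex $b$.
By the choice of $Q$, each of $R[x_1,x_2]$ and $R[x_2,x_3]$ has at most one internal vertex.

Suppose that $bx_2\in E(K)$.
This chord of $O$ divides $K$ into two smaller 2-connected plane graphs that share only the edge $bx_2$ and its ends.
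Apply the induction hypothesis to them with the sets $\{x_1,b,x_2\}$ and $\{x_3,b,x_2\}$, respectively, and unite the corresponding parts.
Gluing two $K_4$-free chordal graphs along an edge gives a $K_4$-free chordal graph, so (i) holds, and (ii) and (iii) are immediate.
So we may assume that $bx_2\notin E(K)$.

If $g_s$ or $g_t$ is not incident with $b$, then this spoke together with $g_1$ and $g_m$ produces a good split.
So assume that both are incident with $b$.
If $s>1$ and $t<m$, then, since $K$ is simple, $a_s$ and $a_t$ are the internal vertices of $R[x_1,x_2]$ and $R[x_2,x_3]$, respectively.
The triangles $bx_1a_s$ and $ba_tx_3$ then form a bowtie with center $b$.
So $b$ is special, and $\{g_1,g_m,g_s\}$ produces a good split.

By symmetry, we may now assume that $s=1$.
Then (\ref{eq}) applies to $\{g_1,g_m,g_i\}$ for every $i$.
If some $g_i$ is not incident with $b$, this set produces a good split.
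Otherwise $V(D)=\{b\}$, since $K$ is 2-connected.
The neighbors of $b$ are then $x_1$, $x_3$, and possibly the internal vertex of $R[x_2,x_3]$, which is adjacent to $x_3$.
So $b$ is special, and $\{g_1,g_m\}$ produces a good split.
This proves the lemma.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:partition}.}
We may assume that $G$ is connected and has an edge.
Order its blocks so that each block after the first meets the union of the earlier ones in exactly one vertex.
Apply Lemma \ref{lemma:rooted} to each block, with $X$ consisting of the ends of an edge.
For each block after the first, choose this edge at the vertex shared with the earlier blocks, and name the two parts so that this vertex stays in the part it already has.

Each of the two resulting parts induces a $K_4$-free chordal graph, since every cycle of $G$ lies in a block.
Every cut-vertex belongs to one of the sets $X$, so it has a neighbor in its own part.
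Every other vertex has all its neighbors in one block, and (iii) applies to it.
\hfill$\Box$

\section{Six colors} \label{sec:color}

We first color a single part.

\begin{lemma} \label{lemma:three}
Every $K_4$-free chordal graph $F$ has a proper $3$-coloring that satisfies all non-isolated vertices that are not centers of bowties in $F$.
\end{lemma}

\begin{pf}
We may assume that $F$ is connected and has an edge.
Call a vertex {\it ordinary} if it is not the center of a bowtie, and call a block {\it large} if it has at least three vertices.

Let $v$ be ordinary.
Its neighborhood induces a graph with no triangle and no two disjoint edges, so the edges of this graph, if any, form a star.
In a chordal graph, every edge of a large block lies in a triangle.
Hence $v$ is in at most one large block, and its neighbors in that block induce a star.
Every block is properly 3-colorable, being chordal and $K_4$-free.
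Any proper 3-coloring of a block containing $v$ satisfies $v$ within that block, by the center of the star or by the only neighbor.

Root the block tree at any block, and color the blocks so that each is treated after its parent block.
Among the child blocks at an ordinary vertex, treat the large one first, if there is one.
We maintain that every colored ordinary vertex is satisfied in the colored subgraph.

Let $Y$ be the next block, and let $v$ be its unique colored vertex.
Take a proper 3-coloring of $Y$ that agrees at $v$.
The ordinary vertices of $Y-v$ are satisfied, and we are free to exchange on $Y$ the two colors not used on $v$.
Suppose that $v$ is ordinary.
If $Y$ is an edge, make its new vertex avoid a color that currently appears exactly once on the neighbors of $v$.
If $Y$ is large, then $v$ has exactly one previously colored neighbor.
Make the center of the star avoid the color of this neighbor.
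In both cases $v$ is satisfied afterwards.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
We may assume that the planar graph $G$ is connected.
We may also assume that it is not a cycle, since the square of a cycle has maximum degree at most four and is properly 5-colorable.

Call a vertex {\it long} if it has degree two and lies on no cycle of length at most six.
The long vertices induce a disjoint union of paths.
Write each such path as $v_1v_2\dots v_k$, with its outside neighbors $v_0$ and $v_{k+1}$ at the two ends, and select $v_k,v_{k-2},v_{k-4},\dots$ among $v_1,\dots,v_k$.
The selected vertices form an independent set.
Let $G'$ be obtained by replacing each selected vertex with a {\it new} edge between its two neighbors.
A cycle of length at most three through a new edge would give a cycle of length at most six in $G$ through a long vertex.
So $G'$ is a simple planar graph with the same triangles as $G$, and its vertices have the same degrees as in $G$.

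Apply Theorem \ref{thm:partition} to $G'$.
Extend the partition to a partition $(A,B)$ of $V(G)$ by putting each selected vertex $v_i$ in the part of $v_{i-1}$.
In a chordal graph, an edge in no triangle is a cut-edge.
So $G[A]$ and $G[B]$ arise from the two parts of $G'$ by subdividing cut-edges and adding leaves.
Hence they are $K_4$-free and chordal.

Every long vertex $v_i$ now has a neighbor in its own part, namely $v_{i-1}$ if $v_i$ is selected, and $v_{i+1}$ otherwise.
A vertex with no neighbor in its own part in $G$ has none in $G'$ either.
It is therefore special in $G'$, and hence in $G$.

Apply Lemma \ref{lemma:three} to $G[A]$ with the colors $1,2,3$ and to $G[B]$ with the colors $4,5,6$.
This is a proper 6-coloring of $G$.
Let $v$ be a non-isolated vertex that is not the center of a bowtie.
If $v$ has a neighbor in its own part, then it is satisfied within that part.
It remains satisfied in $G$, because the other part uses different colors.

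Otherwise $v$ is special and not long.
If it has degree one, it is satisfied.
If it has degree three, then two of its neighbors are adjacent, so its three neighbors do not all have the same color, and it is satisfied.
In the remaining case, $v$ has degree two and lies on a cycle of length at most six.
\hfill$\Box$

\section{Lists and subdivisions} \label{sec:list}

The next construction uses the familiar device of providing a vertex with a tailored list for each possible partial coloring.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:list}.}
Let $T$ be a rooted tree in which every root-to-leaf path has $d$ nodes and every non-leaf node has $d+1$ children.
Give the nodes pairwise disjoint lists of size $2d$, and let $\Gamma$ be the union of these lists.
For every leaf $\ell$ and every $2d$-element set $\Lambda\subseteq\Gamma$, create two vertices with list $\Lambda$.
Join them to the $d$ nodes on the path from the root to $\ell$.
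Let $G$ be the resulting bipartite graph, which does not include the edges of $T$.

The root-to-node paths, with one extra bag for each created vertex and its neighbors, give a tree-decomposition whose bags have size at most $d+1$.
So $G$ has treewidth at most $d$.

Suppose that $\phi$ is a proper conflict-free coloring from these lists.
For every node $v$, choose a neighbor $f(v)$ whose color $\omega(v)$ appears exactly once on $N_G(v)$.
We choose a root-to-leaf path $v_1\dots v_d$.
Given $v_1,\dots,v_i$ with $i<d$, let $v_{i+1}$ be a child of $v_i$ that is not adjacent to $f(v_i)$ and whose list contains none of $\omega(v_1),\dots,\omega(v_i)$.
At most $i+1\leq d$ children are excluded, so this is possible.
For $i<j$, we then have $N_G(v_j)\subseteq N_G(v_i)-\{f(v_i)\}$.

We claim that the $2d$ colors $\phi(v_1),\dots,\phi(v_d),\omega(v_1),\dots,\omega(v_d)$ are distinct.
The colors $\phi(v_i)$ come from disjoint lists.
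For $i<j$, we have $\omega(v_i)\neq\phi(v_j)$ by the choice of $v_j$.
We also have $\omega(v_i)\neq\omega(v_j)$, because $f(v_j)$ is a neighbor of $v_i$ other than $f(v_i)$.
For $i\leq j$, we have $\phi(v_i)\neq\omega(v_j)$, because $f(v_j)$ is adjacent to $v_i$.

Two neighbors of $v_d$ have exactly these $2d$ colors as their list.
One of them, say $z$, is not $f(v_d)$.
For every $i$, $z$ is a neighbor of $v_i$ other than $f(v_i)$, so $\phi(z)\notin\{\phi(v_i),\omega(v_i)\}$.
This is a contradiction.
\hfill$\Box$

\medskip
For Theorem \ref{thm:sub}, we need four known results.
A {\it star coloring} is a proper coloring in which any two color classes induce a forest of stars.
\begin{itemize}
\item[(R1)] For every $k$ there is an $s$ such that every graph containing no 1-subdivision of a graph of chromatic number at least $k$ has a star coloring with $s$ colors.
Dvo\v{r}\'ak \cite{d} proved this for acyclic colorings, and the star chromatic number is bounded in terms of the acyclic chromatic number \cite{ackkr}.
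\item[(R2)] If every vertex of a hypergraph is in fewer than $s$ edges, then the vertices can be $s$-colored so that each nonempty edge contains some color exactly once \cite{pt}.
\item[(R3)] For every $k$ there is an integer $d$ such that every graph of average degree at least $d$ has choice number at least $k$ \cite{a}.
\item[(R4)] For every $t$ there is a $c$ such that every graph that is not conflict-free $c$-choosable contains the 1-subdivision of a graph of average degree at least $t$ \cite[Corollary 6.2]{l}.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{thm:sub}.}
By (R1), Statement 1 follows if we show that a star coloring of $G$ with $s$ colors implies $\pcf(G)\leq s^2$.
As in \cite{ackkr}, orient every two-colored star component towards a center.
If $u$ is an out-neighbor of $v$, then $u$ is the only neighbor of $v$ with its color.
So all out-degrees are less than $s$, and every vertex other than a sink is satisfied.
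Apply (R2) to the hypergraph formed by the neighborhoods of the sinks.
The product of this coloring and the star coloring is proper and conflict-free.

For Statement 2 we use a standard sampling argument; compare \cite{d2}.
Let $d$ be given by (R3), let $t=2d+2^{3d+3}d$, and let $c$ be given by (R4).
Suppose that $G$ has choice number less than $k$ and is not conflict-free $c$-choosable.
Then $G$ is $d$-degenerate and contains the 1-subdivision of a graph $H$ with at least $t|V(H)|/2$ edges.
Delete from $H$ the at most $d|V(H)|$ edges whose ends are adjacent in $G$.
Let $S\subseteq G$ be the 1-subdivision of what remains.

Call the edges of $G[V(S)]$ outside $S$ {\it extra}, and orient them with out-degrees at most $d$.
Mark each vertex of $S$ independently with probability $1/2$.
Keep a vertex if it is marked and none of its out-neighbors is marked.
No extra edge joins two kept vertices.

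The three vertices of a subdivided edge span no extra edge, so they are all kept with probability at least $2^{-3d-3}$.
In some outcome, at least $2^{-3d-3}(t/2-d)|V(H)|=d|V(H)|/2$ subdivided edges are kept entirely.
Their union is an induced 1-subdivision of a graph of average degree at least $d$, and (R3) applies.

Finally, let $G$ be the 1-subdivision of $K_{n,n}$.
The two neighbors of a vertex of degree two get different colors in every conflict-free coloring.
So the conflict-free choice number of $G$ is at least the choice number of $K_{n,n}$, which is unbounded by (R3).
Suppose that $G$ contains the 1-subdivision of a graph $H$ with $\chi(H)\geq4$.
We may assume that $H$ has minimum degree at least three.
Then the vertices of $H$ are vertices of $K_{n,n}$, so $H\subseteq K_{n,n}$, a contradiction.
\hfill$\Box$

\medskip
Liu also asked about the version of Statement 2 without lists.
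It fails because convex bipartite graphs have unbounded $\pcf$ \cite{jetal} and have no induced cycles of length at least six.

\section{Concluding remarks} \label{sec:remarks}

The first exception in Theorem \ref{thm:main} comes from a real limitation of Lemma \ref{lemma:three}: in a proper 3-coloring of a bowtie, the center sees two colors twice each.
To go further with two palettes, one would like to keep bowties out of the parts.

\begin{question} \label{que}
Can the vertices of every plane triangulation be partitioned into two parts, each inducing a $K_4$-free chordal graph with no bowtie?
\end{question}

A positive answer would prove Conjecture \ref{conj} for triangulations.
Indeed, suppose that a vertex $v$ of degree at least three has no neighbor in its own part.
Its neighbors induce a 2-connected chordal outerplanar graph in the other part, that is, a triangulated polygon.
Having no bowtie, this polygon has three or four vertices.
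With three, $v$ is satisfied.
With four, the two ends of the diagonal have unique colors.
All other vertices are handled by Lemma \ref{lemma:three}.

Question \ref{que} has a positive answer when the dual is Hamiltonian, since the two sides of a Hamiltonian cycle induce trees.
So the recently announced proof of Barnette's conjecture \cite{o} would give Conjecture \ref{conj} for Eulerian triangulations.
We do not know the answer in general.

\end{document}
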